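# Ramification groups of finite flat torsors

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Stabilizers in a flat groupoid. 2. Application to torsors. 3. Some explicit formulas. 4. Complements.

Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$ and algebraically closed residue field $k$. Let $G$ be a finite flat group scheme over $R$, not necessarily commutative, and let $P=\operatorname{Spec}B$ be a torsor under $G_K$. When $G$ is constant, the ramification of $P$ is well understood. The group acts on the ring of integers of $B$, this action defines the ramification groups, and Hilbert's formula computes the different from their orders [Se, IV].

When $G$ is not étale, this construction breaks down. The integral closure of $R$ in $B$ need not be stable under $G$, nor even finite over $R$, and $G$ may have only one point. Raynaud [Ra1] and Lewin-Ménégaux [LM] introduced a substitute for the ring of integers, now called the *maximal model*. Huang [Hu] studied it as the first step towards a conjectural ramification theory of infinitesimal torsors. For finite $G$, these works construct it for commutative groups and for certain semi-direct products.

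For group schemes over a field, Brion developed the parallel notion of a $G$-normal variety [Br1] and obtained a Hurwitz formula when $G$ is linearly reductive [Br2]. Zalamansky [Za] proposed to measure ramification by the scheme of stabilizers, and applied this to diagonalizable groups. To my knowledge, higher ramification groups and Hilbert's formula have been missing for wild actions of non-étale groups. The aim of this article is to supply them for every $G$, in equal and in mixed characteristic.

**Theorem.**

1. *The algebra $B$ has a greatest $G$-stable $R$-order $A$. It is a complete intersection and a maximal model in Raynaud's sense. Its $G$-stable fractional ideals are the powers of one invertible ideal $\mathfrak m$.*
2. *Let $G_0\subset G_k$ be the stabilizer of a closed point of $\operatorname{Spec}A$. Then $\pi A=\mathfrak m^{|G_0|}$, and $G_0$ has a canonical finite filtration $G_0\supset G_1\supset\cdots$ by normal subgroup schemes, with embeddings*
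$$G_0/G_1\hookrightarrow\mathbb G_m,\qquad G_j/G_{j+1}\hookrightarrow\mathbb G_a\quad(j\ge1).$$
*For constant $G$, this is the usual filtration in the lower numbering.*
3. *The different of $A$, defined by the invariant measure of $G$, is $\mathfrak m^d$ with*
$$d=\sum_{j\ge0}\bigl(|G_j|-1\bigr).$$

The first assertion is short to prove and close to the works just cited; the substance lies in the other two. The obvious definition of $G_j$, as the kernel of the action on $A/\mathfrak m^{j+1}$, makes the third assertion false (§4.2). We define $G_j$ instead from the torsion of the scheme of stabilizers.

The first section is formal. It filters the special fibre of any finite group scheme, flat or not, and determines the successive quotients when this group is the stabilizer of a flat groupoid. The second section constructs the maximal model and proves assertions 1 and 2. The third proves Hilbert's formula, and deduces bounds for the different and a Hurwitz formula for arbitrary finite group schemes. The last section computes the least degree of an extension over which $P$ has good reduction. It also shows that Herbrand's theorem on quotients fails for this filtration. We make no claim about a Hasse–Arf theorem.

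## 1. Stabilizers in a flat groupoid

In this section $R'$ is a discrete valuation ring, finite over $R$, with uniformizer $u$. Thus $R'=R[u]$. Put $S'=\operatorname{Spec}R'$.

### 1.1. The filtration of a non-flat group scheme

For an $R'$-module $M$ of finite type and $j\ge0$, put
$$M_{(j)}=M/(uM+M[u^j]).$$
Multiplication by $u^j$ identifies this with $u^jM/u^{j+1}M$. If $M=R'/u^a$, with $0\le a\le\infty$ and $u^\infty=0$, then $M_{(j)}$ is $k$ for $a>j$ and zero otherwise. Decomposing into cyclic modules shows that
$$(M\otimes_{R'}N)_{(j)}=M_{(j)}\otimes_kN_{(j)}.$$
The functor $M\mapsto M_{(j)}$ therefore carries Hopf algebras to Hopf algebras.

**Definition 1.1.1.** If $\Sigma$ is a finite group scheme over $R'$, we put $\Sigma_j=\operatorname{Spec}\mathcal O(\Sigma)_{(j)}$.

These form a decreasing sequence of closed subgroup schemes of the special fibre $\Sigma_0$.

### 1.2. A Bockstein operator

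Fix $j\ge0$ and put $r=j+1$. For a bounded complex $C$ of finite free $R'$-modules, define
$$E_*(C)=H_*(C/u^rC)_{(j)}.$$
The connecting map $y\mapsto u^{-r}\partial y$ induces $\beta:E_1(C)\to E_0(C)$. This is one page of the Bockstein spectral sequence. Its use together with a Hopf algebra structure goes back to Browder [Bw].

**Lemma 1.2.1.**

1. *The natural map $E(C)\otimes_kE(C')\to E(C\otimes_{R'}C')$ is an isomorphism.*
2. *Suppose that $C$ lies in degrees $1$ and $0$, with terms of equal rank. Then $\dim E_1(C)=\dim E_0(C)$, and*
$$E_0(C)=H_0(C)_{(j)},\qquad\operatorname{coker}\beta=H_0(C)_{(j+1)}.$$

*Proof.* The complex $C$ is a direct sum of shifts of $R'$ and of complexes $C_a=[R'\xrightarrow{u^a}R']$, so we may treat these separately. If $a<r$, multiplication by $u^j$ is null-homotopic on $C_a$ and on $C_a\otimes C'$. Both sides of the first assertion then vanish. In the other cases $C/u^rC$ has zero differential and the assertion is clear.

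In the second assertion, $C$ is a sum of complexes $C_a$ with $a\le\infty$. Each one with $a\ge r$ contributes a line to both $E_0$ and $E_1$, and the others contribute nothing. Finally, the image of $\beta$ is by definition the image of $H_0(C)[u^r]$. ∎

### 1.3. The successive quotients

Let $s,t:T\rightrightarrows S'$ be a groupoid in $R$-schemes. We impose two axioms.

> **(Ax1)** The morphisms $s$ and $t$ are finite and flat.
>
> **(Ax2)** The functions $u_0=s^*u$ and $u_1=t^*u$ generate the same ideal of $L=\mathcal O(T)$.

Let $\Sigma$ be the stabilizer, that is, the locus $s=t$. Since $R'=R[u]$, we have $\mathcal O(\Sigma)=L/(u_1-u_0)$.

The unit $c=u_1/u_0$ is multiplicative under composition of arrows, because $u_0$ is a non-zero-divisor on the scheme of composable pairs. It therefore induces a character $\chi:\Sigma_0\to\mathbb G_m$.

**Theorem 1.3.1.** *We have $\Sigma_1=\ker\chi$. If $j\ge1$ and $\Sigma_j$ has no nontrivial character, then $\Sigma_{j+1}$ is the kernel of a homomorphism $\Sigma_j\to\mathbb G_a$.*

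*Proof.* As $u_1-u_0=u_0(c-1)$, the $u$-torsion of $\mathcal O(\Sigma)$ is generated by $c-1$. This proves the first assertion.

Fix $j\ge1$. Let $T_m$ be the scheme of chains of $m$ composable arrows. Its $m+1$ projections to $S'$ are finite and flat, and give functions $u_0,\dots,u_m$. Let $C^{(m)}$ be the Koszul algebra over $\mathcal O(T_m)$ with generators $e_1,\dots,e_m$ of degree one and
$$\partial e_i=u_i-u_{i-1}.$$
By (Ax2), the quotient $C^{(m)}/u_i^rC^{(m)}$ is independent of $i$. The $m+1$ structures of $R'$-module on its homology coincide, since $u_i-u_{i-1}$ is a boundary. Thus $E(C^{(m)})$ is a graded $k$-algebra which does not depend on the projection used to define it.

An order-preserving map $\alpha:\{0,\dots,m'\}\to\{0,\dots,m\}$ gives a morphism $T_m\to T_{m'}$. Pullback extends to a morphism of differential graded algebras $C^{(m')}\to C^{(m)}$ by
$$e_i\longmapsto\sum_{\alpha(i-1)<l\le\alpha(i)}e_l,$$
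and these morphisms are compatible with composition.

Moreover $C^{(m+1)}=C^{(m)}\otimes_{R'}C^{(1)}$, the tensor product being taken at the common vertex. Put $E=E(C^{(1)})=E_0\oplus E_1$. Lemma 1.2.1 gives $E(C^{(m)})=E^{\otimes m}$. Composition of arrows and the identity section therefore make $E$ a graded bialgebra, with coassociativity coming from $T_3$. By the same lemma,
$$E_0=\mathcal O(\Sigma_j),\qquad\dim E_1=\dim E_0.$$

In degree one, the comultiplication
$$\Delta:E_1\longrightarrow(E_1\otimes E_0)\oplus(E_0\otimes E_1)$$
consists of commuting right and left coactions. Each makes $E_1$ a Hopf module over $E_0$. By the fundamental theorem of Hopf modules [LS], $E_1$ is freely generated over $E_0$ by its space of right coinvariants. Comparing dimensions, this space is a line $k\eta$. The left coaction preserves the line and acts on it through a character of $\Sigma_j$, which is trivial by hypothesis. Hence
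$$\Delta\eta=\eta\otimes1+1\otimes\eta.\tag{1}$$

Define $\beta$ on $C^{(1)}$ and $C^{(2)}$ using $u_0$, and put $\theta=\beta(\eta)$. As $\beta$ is $E_0$-linear, Lemma 1.2.1 shows that $\theta$ generates the ideal of $\Sigma_{j+1}$ in $\Sigma_j$.

The three face maps $C^{(1)}\to C^{(2)}$ send $u_0$ to $u_0$ or to $u_1$. The unit $u_1/u_0$ equals $1$ in $E_0(C^{(2)})$, because $\chi$ is trivial on $\Sigma_j$. All three maps therefore commute with $\beta$. Applying $\beta$ to (1) gives $\Delta\theta=\theta\otimes1+1\otimes\theta$, so $\theta$ is the required homomorphism. ∎

## 2. Application to torsors

We return to $G$ and $P$, with $G$ acting on the left. A submodule is *stable* if it is a subcomodule. Stability can be tested on the universal element of $G$, which is defined over the flat algebra $\mathcal O(G)$. Natural constructions that commute with flat base change therefore preserve it. We use this for products, colon modules, annihilators and Fitting ideals.

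### 2.1. The maximal model

The right-invariant linear forms $\mathcal O(G)\to R$ form a free module of rank one. For a generator $\int$, the pairing $(a,b)\mapsto\int ab$ is perfect [LS]. Define
$$\tau(b)(x)=\int b(gx)\,dg\qquad(b\in B).$$
This function is invariant, so $\tau$ maps $B$ to $K$.

A point $x\in P(K')$ identifies $B\otimes_KK'$ with $\mathcal O(G)\otimes_RK'$, and $\tau$ with $\int$. Hence $(a,b)\mapsto\tau(ab)$ is nondegenerate, even when $B$ is not reduced. For an $R$-lattice $M\subset B$, put
$$M^\vee=\{b\in B:\tau(bM)\subset R\}.$$
Left translation multiplies $\int$ by a character of $G$. Thus $M^\vee$ is stable whenever $M$ is.

**Definition 2.1.1.** A *model* of $P$ is a stable $R$-subalgebra of $B$ which is a lattice.

**Proposition 2.1.2.** *There is a greatest model.*

*Proof.* Any lattice generates a stable lattice $M$ under the finite algebra dual to $\mathcal O(G)$. For large $a$, the ring $A_0=R+\pi^aM$ is a model. Two models have a least upper bound, namely their product.

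For any model $A$ we have $\tau(A)\subset A\cap K=R$. If $A\supset A_0$, it follows that $A\subset A^\vee\subset A_0^\vee$. The models containing $A_0$ thus satisfy the ascending chain condition, and a maximal one contains every model. ∎

*Remark.* This way of producing a greatest object is due to Raynaud [Ra2, §2.2]; it is axiomatized in [Ca, §1.4]. The proof works over any discrete valuation ring. The result commutes with completion, since completion induces a bijection on lattices.

From now on $A$ denotes the greatest model, and $X=\operatorname{Spec}A$.

### 2.2. Stable ideals

**Proposition 2.2.1.** *There is a unique maximal stable ideal $\mathfrak m$ of $A$ containing $\pi$. It is generated by a non-zero-divisor, and every stable $A$-lattice in $B$ is a power of $\mathfrak m$.*

*Every finite $G$-equivariant $A/\mathfrak m$-module is free. So is every finite $G$-equivariant $A$-module without $\pi$-torsion.*

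*Proof.* Choose such an ideal $\mathfrak m$. The ring $(\mathfrak m:\mathfrak m)$ is a model, so it equals $A$. Since $A/\pi A$ is artinian, $\mathfrak m$ has a nonzero annihilator in it, and therefore $(A:\mathfrak m)\ne A$. The stable ideal $\mathfrak m(A:\mathfrak m)$ must then contain $\mathfrak m$ strictly, so it is $A$. Thus $\mathfrak m$ is invertible. It is principal because $A$ is semilocal.

As $A^G=R$, the closed points of $X$ form a single orbit [SGA3, V, 4.1]. Every proper stable ideal containing $\pi$ therefore lies in the Jacobson radical. A sum of two such ideals is again proper, which gives uniqueness.

If $M\subsetneq A$ is a stable $A$-lattice, then $M+\pi A$ is proper, so $M\subset\mathfrak m$. Hence $M\subsetneq\mathfrak m^{-1}M\subset A$. By induction on the colength, $M$ is a power of $\mathfrak m$. This applies in particular to $\pi A$, and the general case follows by scaling.

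The Fitting ideals of an equivariant $A/\mathfrak m$-module are stable, hence zero or the unit ideal. The module is thus locally free of constant rank, and so free. Finally, if $M$ has no $\pi$-torsion, a generator of $\mathfrak m$ is regular on $M$. Since $M/\mathfrak mM$ is free, the local flatness criterion shows that $M$ is free. ∎

**Corollary 2.2.2.** *Let $K'/K$ be finite, with ring of integers $R'$, and let $x\in P(K')$. Then $x$ extends to $X(R')$, and the orbit map $G_{R'}\to X$ is finite and faithfully flat. The ring $A$ is a complete intersection.*

*Proof.* The point extends because $A$ is finite over $R$. Flatness follows by applying Proposition 2.2.1 to $\mathcal O(G)\otimes R'$.

Finite group schemes over a field are local complete intersections, so the same holds for $\mathcal O(G)\otimes R'$. This property descends along flat local homomorphisms of noetherian rings, by Avramov's theorem [Av]. ∎

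The existence of such a flat covering is Raynaud's definition of a maximal model (see [Hu]). The first assertion of the theorem is therefore proved.

### 2.3. Inertia and a regular scheme

Fix $z\in X(k)$ and let $G_0\subset G_k$ be its stabilizer. The orbit $G_k/G_0$ is a nonempty stable closed subscheme of $V(\mathfrak m)$, so the two are equal. Write $\pi A=\mathfrak m^e$. Taking lengths gives $|G|=e\,|G|/|G_0|$, whence
$$e=|G_0|.$$

We now induce to a smooth group, as in [LM] and [Br1]. This amounts to taking a smooth atlas of $[X/G]$, a stack closely related to the tuning stacks of [ESZ].

Embed $G$ in $\Gamma=\mathrm{GL}_{N,R}$ by the regular representation, and put
$$Y=(\Gamma\times X)/G,\qquad g(h,x)=(hg^{-1},gx).$$
The scheme $Y$ is affine and $q:\Gamma\times X\to Y$ is a $G$-torsor. The group $\Gamma$ acts on $Y$, and $Y_K$ is a $\Gamma_K$-torsor.

The ideal $\mathfrak m$ descends to the ideal of a $\Gamma$-stable Cartier divisor $D\simeq\Gamma_k/G_0$, and $\operatorname{div}(\pi)=eD$. Since $D$ is smooth over $k$, the scheme $Y$ is regular. The point $y=q(1,z)$ has stabilizer $G_0$. Let $\chi$ be the character by which $G_0$ acts on the normal line of $D$ at $y$.

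**Lemma 2.3.1.** *The kernel of $\chi$ is unipotent.*

*Proof.* A finite group scheme over $k$ with no nontrivial diagonalizable subgroup is unipotent [SGA3, XVII, §4]. So let $\mu\subset\ker\chi$ be diagonalizable. Lifting a basis of eigenvectors lifts $\mu$ to a diagonalizable subgroup $\mu_R\subset\Gamma$. This grades $\mathcal O(Y)$ by the characters of $\mu$.

The ideal $\mathfrak n$ of $y$ and the ideal of $D$ are homogeneous. Since $\chi$ is trivial on $\mu$, the divisor $D$ has an equation $f$ at $y$ of weight zero. Complete $f$ to a regular system of homogeneous parameters. Let $\mathfrak p\subset\mathcal O_{Y,y}$ be the prime ideal generated by the parameters of nonzero weight. It does not contain $f$, hence does not contain $\pi$.

Modulo any power of $\mathfrak n$, a homogeneous function is an $R$-linear combination of monomials in the parameters, all of its own weight. By Krull's intersection theorem, every function of nonzero weight lies in $\mathfrak p$. Thus $\mathfrak p$ defines a point of $Y_K$ fixed by $\mu_K$. As $\Gamma_K$ acts freely, $\mu$ is trivial. ∎

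**Lemma 2.3.2.** *There are a discrete valuation ring $R'$ of degree $e$ over $R$ and a point $\sigma\in Y(R')$ through $y$ such that $\sigma^*D$ is the reduced closed point. The orbit map $\Gamma_{R'}\to Y$ is finite and flat.*

*Proof.* Choose a regular system of parameters $f,x_1,\dots,x_l$ at $y$, with $f$ an equation of $D$. The quotient $R'=\widehat{\mathcal O}_{Y,y}/(x_1,\dots,x_l)$ is a complete discrete valuation ring with uniformizer $f$ and residue field $k$. The element $\pi$ has valuation $e$ in it, so $R'$ has degree $e$ over $R$.

Let $Q$ be the $G$-torsor over $R'$ obtained by pulling back $q$. It has an equivariant map to $X$, which is finite, and flat by Proposition 2.2.1. After base change by $q$, the orbit map becomes $\Gamma\times Q\to\Gamma\times X$. We conclude by descent. ∎

### 2.4. The ramification groups

Let $V$ be a scheme with an effective Cartier divisor of ideal $\mathcal I$, and let $\mathcal S$ be a finite $V$-scheme. Denote by $\mathcal S_j$ its closed subscheme of ideal
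$$\mathcal I\mathcal O_{\mathcal S}+\mathcal O_{\mathcal S}[\mathcal I^j].$$
This construction commutes with flat base change on $V$. We apply it to $X$, to $\mathfrak m$, and to the scheme of stabilizers
$$\mathcal S=\{(g,x)\in G\times X:gx=x\}.$$

**Definition 2.4.1.** The *$j$-th ramification group* $G_j$ is the fibre of $\mathcal S_j$ at $z$.

If $G$ is constant, $A$ is the integral closure of $R$, and $\mathcal S$ is the disjoint union of the fixed schemes of the elements of $G$. An element belongs to $G_j$ exactly when its fixed scheme has length at least $j+1$ at $z$. We thus recover the classical groups.

**Theorem 2.4.2.** *The $G_j$ are normal subgroup schemes of $G_0$, trivial for large $j$. The quotient $G_0/G_1$ embeds in $\mathbb G_m$, and $G_j/G_{j+1}$ embeds in $\mathbb G_a$ for $j\ge1$.*

*Proof.* Take $\sigma$ as in Lemma 2.3.2 and consider the groupoid
$$T=\{(h,s_0,s_1)\in\Gamma\times S'\times S':h\sigma(s_0)=\sigma(s_1)\}.$$
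One projection to $S'$ is a base change of the orbit map, and inversion exchanges the two projections. This gives (Ax1). Axiom (Ax2) holds because $D$ is stable and $\sigma^*D=V(u)$. The stabilizer $\Sigma$ of this groupoid is the stabilizer of $\sigma$ in $\Gamma_{R'}$, and the character of §1.3 is $\chi$.

Let $\mathcal S_Y\subset\Gamma\times Y$ be the scheme of stabilizers of $Y$. Conjugation identifies its pullbacks along the flat maps $\Gamma\times X\to Y$ and $\Gamma_{R'}\to Y$ with $\Gamma\times\mathcal S$ and $\Gamma\times\Sigma$ respectively. Computing the fibre of $(\mathcal S_Y)_j$ at $y$ in these two ways gives $G_j=\Sigma_j$. In particular $G_j$ is a subgroup scheme. It is trivial for large $j$ because the generic fibre of $\Sigma$ is trivial.

The scheme $\mathcal S_j$ is stable under $g(\gamma,x)=(g\gamma g^{-1},gx)$, so $G_0$ normalizes $G_j$.

By Theorem 1.3.1 and Lemma 2.3.1, $G_1=\ker\chi$ is unipotent. Its subgroups have no nontrivial characters, and the second part of Theorem 1.3.1 completes the proof. ∎

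## 3. Some explicit formulas

The lattice $A^\vee$ is a stable $A$-module containing $A$. Hence $A^\vee=\mathfrak m^{-d}$ for an integer $d\ge0$. We call $\mathfrak m^d$ the *different*. For constant $G$, the form $\tau$ is the trace up to a unit, so this is the usual different.

### 3.1. Hilbert's formula

**Theorem 3.1.1.** *We have $d=\sum_{j\ge0}(|G_j|-1)$.*

*Proof.* Write $\mathcal O(\mathcal S)=A\oplus\mathcal J$, where $\mathcal J$ is the ideal of the identity section. We compute the length of $\mathcal J$ in two ways.

The module $\mathfrak m^j\mathcal O(\mathcal S)/\mathfrak m^{j+1}\mathcal O(\mathcal S)$ is isomorphic to $\mathcal O(\mathcal S_j)$. By Proposition 2.2.1 it is free over $A/\mathfrak m$, and its rank is $|G_j|$. Therefore
$$\operatorname{length}\mathcal J=\frac{|G|}{e}\sum_{j\ge0}(|G_j|-1).\tag{2}$$

Now choose $x\in P(K')$ with $[K':K]=m$; the extension may be inseparable. Write its ring of integers as $R'=R[u]$, and let $F$ be the minimal polynomial of $u$. Let $\ell:K'\to K$ be the coefficient of $u^{m-1}$. The lattice $R'$ is self-dual for $\ell$, so
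$$C=\mathcal O(G)\otimes_RR'\subset B\otimes_KK'$$
is self-dual for $\tau\otimes\ell$. Since $\operatorname{Hom}_A(C,A^\vee)=\operatorname{Hom}_R(C,R)$, the form $1\otimes\ell$ gives a perfect $A$-bilinear pairing
$$C\times C\longrightarrow\mathfrak m^{-d}.$$

The module $C$ is free of rank $m$ over $A$. Extend scalars along $x:A\to R'$. We obtain an $R'$-order
$$L=C\otimes_AR'\subset K'[U]/F(U),$$
containing $L_0=R'[U]/F(U)$. Put $\mathfrak b=x(\mathfrak m^d)R'$. The coefficient of $U^{m-1}$, again denoted by $\ell$, gives a perfect pairing $L\times L\to\mathfrak b^{-1}$.

Let $\xi=U-u$. Then $L/\xi L$ is the algebra of the stabilizer of $x$. Its identity section is induced by the evaluation $\varepsilon:L\to R'$, $U\mapsto u$. With $J=\ker\varepsilon$, we thus have $x^*\mathcal J=J/\xi L$.

The kernel of multiplication by $\xi$ on $K'[U]/F(U)$ is spanned by $w=F(U)/(U-u)$, and $\ell(wa)=\varepsilon(a)$ for all $a$. Perfectness gives
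$$L\cap K'w=\mathfrak b^{-1}w,\qquad L_0\cap K'w=R'w.$$
It follows that
$$\operatorname{length}(\xi L/\xi L_0)=\operatorname{length}(L/L_0)-\operatorname{length}(R'/\mathfrak b).$$
On the other hand, $L=R'\oplus J$ and $L_0=R'\oplus\xi L_0$, so $J/\xi L_0\simeq L/L_0$. Subtracting,
$$\operatorname{length}(J/\xi L)=\operatorname{length}(R'/\mathfrak b)=md/e.$$

Finally, equivariance identifies $\mathcal J\otimes_AC$ with $\mathcal O(G)\otimes_R(J/\xi L)$. Hence $m\operatorname{length}\mathcal J=|G|\,md/e$. Comparison with (2) proves the formula. ∎

### 3.2. Bounds for the different

The theorems of Dedekind and Hensel extend as follows. The valuation $v$ is normalized by $v(\pi)=1$, with $v(0)=\infty$.

**Corollary 3.2.1.** *We have*
$$e-1\le d\le e-1+e\,v\bigl(\textstyle\int1\bigr).$$
*The conditions $d=e-1$, $G_1=1$ and $\tau(A)=R$ are equivalent. Moreover, $d=0$ if and only if $X$ is a $G$-torsor.*

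*Proof.* The lower bound and its case of equality follow from Theorem 3.1.1. The inclusion $\tau(A)\subset\pi^aR$ means that $\pi^{-a}\in\mathfrak m^{-d}$. Thus $\tau(A)=\pi^{\lfloor d/e\rfloor}R$. This gives the criterion for surjectivity, and also the upper bound since $\tau(1)=\int1$.

Lastly, $d=0$ means that $\mathcal J=0$, that is, that the action is free. As $A^G=R$, this says that $X$ is a torsor. ∎

For constant $G$ we can take $\int1=|G|$. For diagonalizable $G$ we can take $\int1=1$, and then $G_1$ is always trivial.

### 3.3. The Hurwitz formula

Let $Z$ be a smooth projective connected curve over $k$, of genus $g$. Let $G$ be any finite group scheme over $k$, and $P$ a $G$-torsor over $k(Z)$. It extends to a torsor over a dense open subset. This extension is self-dual for $\tau$, hence maximal at each point. The maximal models therefore glue to a finite flat cover $f:X\to Z$. When $P$ is integral, this is the $G$-normal curve of [Br1].

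**Theorem 3.3.1.** *Write $G_{a,j}$ for the ramification groups at a point above $a\in Z(k)$, and put $p_a(X)=1-\chi(\mathcal O_X)$. Then*
$$2p_a(X)-2=|G|(2g-2)+\sum_{a\in Z(k)}\frac{|G|}{|G_{a,0}|}\sum_{j\ge0}\bigl(|G_{a,j}|-1\bigr).$$

*Proof.* Put $\mathcal A=f_*\mathcal O_X$. The form $\tau$ defines an injection $\mathcal A\to\mathcal A^\vee$ whose cokernel has length $-2\deg\mathcal A$. Its length at $a$ is $d_a|G|/|G_{a,0}|$. Now apply Theorem 3.1.1 and the Riemann–Roch formula $\chi(\mathcal A)=\deg\mathcal A+|G|(1-g)$. ∎

## 4. Complements

### 4.1. Passage to a finite extension

We return to the local setting. Say that $P$ has *good reduction* over a finite extension $K'$ if $P_{K'}$ extends to a $G$-torsor over its ring of integers $R'$.

**Proposition 4.1.1.** *The torsor $P$ has good reduction over some extension of degree $|G_0|$. Every extension over which it has good reduction has degree divisible by $|G_0|$.*

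*Proof.* The torsor $Q$ in the proof of Lemma 2.3.2 maps equivariantly to $X$, so its generic fibre is $P_{K'}$. This gives the first assertion.

Conversely, let $Q$ be a torsor over $R'$ extending $P_{K'}$. The model $\mathcal O(Q)$ is self-dual, hence maximal, and so contains $A\otimes R'$. By descent along the torsor, the stable ideal $\mathfrak m\mathcal O(Q)$ comes from an ideal of $R'$. The $e$-th power of that ideal is $\pi R'$, so $e$ divides $[K':K]$. ∎

### 4.2. An example

Take $R=k[[t]]$ of characteristic $p$, and $G=\alpha_{p^2}$ with coordinate $a$. Choose integers $n<m$ prime to $p$ such that $b=n-p(m-n)$ is positive. Let $P$ be the torsor
$$x^{p^2}=t^{-n}+t^{-pm},\qquad x\longmapsto x+a.$$
Then $B=k((u))$, with $u^{p^2}=t$ and $x=u^{-n}+u^{-pm}$. Write the action as $u\mapsto u(1+\zeta)$, so that $\zeta^{p^2}=0$ and
$$(1+\zeta)^{-n}-1+u^{n-pm}\bigl((1+\zeta^p)^{-m}-1\bigr)=au^n.$$
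Taking $p$-th powers gives $(1+\zeta^p)^{-n}=1+a^pu^{pn}$. Substituting back, we find units $w,w'$ of $\Lambda=k[[u]][a]/a^{p^2}$ with
$$\zeta=w'(au^n-wa^pu^b).$$
Thus $k[[u]]$ is stable. It is the maximal model, $\mathfrak m=(u)$, and $\mathcal O(\mathcal S)=\Lambda/(u\zeta)$. From the definition, $G_j=\alpha_{p^2}$ for $j\le b$, and $G_{b+1}=\alpha_p$.

The elements $u\zeta a^i$, for $0\le i\le p^2-2$, have a triangular matrix in the basis $a,\dots,a^{p^2-1}$ of $a\Lambda$. Its diagonal entries have $u$-valuation $n+1$. Hence $d=(p^2-1)(n+1)$, and the two jumps of the filtration are
$$b\qquad\text{and}\qquad b+(p+1)(n-b).$$

The kernels of the actions on $A/\mathfrak m^{j+1}$ jump at $b$ and $n$ instead. They therefore do not satisfy Hilbert's formula, even though $A$ is a discrete valuation ring here.

Finally, $G/\alpha_p$ acts on $k[[u^p]]$ with single jump $n$, whereas Herbrand's theorem would predict $b$. The classical compatibility with quotients thus fails for infinitesimal groups.
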